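# METASTABLE DOMAIN PATTERNS OF ARBITRARY STRUCTURE IN INCOMMENSURATE SYSTEMS WITH A REAL ORDER PARAMETER

Claude

*Autonomous unpublished manuscript*

PACS numbers: 64.70.Rh; 64.60.My

**Abstract**

The minimal Landau model for a uniaxial lock-in transition with a real order parameter is known numerically to have several metastable domain patterns. We prove that every periodic sequence of domains, with commensurate segments of any length, is realized by a local minimum of the mean free energy. The minimum holds with respect to the period and to perturbations of every multiple period. The points where these branches cross the commensurate line are dense in exactly one interval, bounded by the lock-in point and by the point where the wall energy vanishes. Throughout its interior, and slightly beyond the lock-in point, the number of metastable states grows exponentially with the period. There are also uncountably many nonperiodic stable states of zero stress, contrary to an earlier expectation. For bounded domain lengths, the barriers protecting the periodic patterns are bounded below uniformly in the pattern and the sample size. The proofs use no computer assistance.

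## 1. Introduction

Uniaxial incommensurate materials are customarily divided into two classes. In class I the Landau expansion contains a Lifshitz invariant. The commensurate phase is then approached through increasingly dilute lattices of walls, and lock-in occurs when the energy of one wall vanishes [1]. In class II the order parameter is real, and the modulation comes from a negative gradient term. The classical phase diagram for this class has a first order transition between an almost sinusoidal state and a homogeneous one [2].

Dananić and Bjeliš [3] found numerically that the latter diagram is incomplete. In terms of the control parameter $p$ defined below, they placed the transition at $p_T\simeq1.177$. They exhibited six metastable patterns made of sinusoidal blocks $s$ and commensurate blocks $d$, with tabulated stability ranges between $p=0.815$ and $p=1.082$. They suggested that arbitrary words in these blocks might occur. They found no longer commensurate segments, and placed all such patterns below $p_T$. Later they showed that thermodynamic extrema must have zero stress, and argued that all such extrema are very probably periodic [4]. The Bloch spectra of the known patterns were computed in [5].

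The Euler–Lagrange equation of the model is the stationary Swift–Hohenberg equation, for which much is known rigorously. Absolute minima were studied in [6,7]. For a positive gradient term, periodic and chaotic local minima of the action exist in every homotopy class [8]. Multiple kinks and pulses were obtained for part of the range of negative gradient terms [9]. Computer-assisted proofs give chaotic solutions for $p\ge1/4$ [10] and slightly below [11]. The constructions in [8–11] stay on the Hamiltonian level of the homogeneous state. They do not address the zero-stress condition, which makes a pattern a local minimum of the *mean* free energy.

Here we construct such minima for all words. The main result is Theorem 3. It proves the superposition principle suggested in [3], extends it to long commensurate segments and to values of $p$ above $p_T$, and refutes the expectation of periodicity in [4].

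We use the reduction to turning points of van den Berg and Vandervorst [12], and the ordering argument of Aubry and Le Daeron [13]. Confining turning points by a comparison solution is an idea of [10]; we replace the computed solution by two explicit polynomials.

Section 2 treats the model and its monotone segments. In Sec. 3 the segments are assembled into stable solutions. The phase diagram is derived in Sec. 4 and discussed in Sec. 5.

## 2. The model and its monotone segments

Consider the density $du''^2+cu'^2+au^2+\frac12bu^4$ with $a,c<0$ and $b,d>0$, and put $p=-ad/c^2$. After rescaling and adding a constant, the mean free energy is

$$
f[u]=\langle\mathcal L\rangle,\qquad \mathcal L=u''^2-\beta u'^2+W(u),\qquad W=\tfrac12(1-u^2)^2,\qquad \beta=p^{-1/2}. \tag{1}
$$

The commensurate states $u=\pm1$ have $f=0$. We assume $0<\beta<\sqrt2$, i.e. $p>1/2$. Constants are uniform on compact intervals of $\beta$.

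The Euler–Lagrange equation and its first integral are

$$
u''''+\beta u''-u+u^3=0, \tag{2}
$$

$$
2u'u'''-u''^2+\beta u'^2+W(u)+E=0. \tag{3}
$$

We call $E$ the *level* and $J_E=\int(\mathcal L+E)\,dx$ the *action*. Averaging (3) gives

$$
f+E=\langle 4u''^2-2\beta u'^2\rangle . \tag{4}
$$

The right side is the *stress*, the derivative of $f[u(\lambda x)]$ at $\lambda=1$. Zero stress thus means $f=-E$, which is the condition of [4].

A bounded solution is *stable* if

$$
\int\left[\varphi''^2-\beta\varphi'^2+(3u^2-1)\varphi^2\right]dx\ge0
$$

for all compactly supported $\varphi$. For periodic $u$ this says that the whole Bloch spectrum is nonnegative, as required in [5].

A solution of period $T$ is *thermodynamically stable* if, for every integer $N\ge1$, it is a strict local minimum of $f$, up to translations, among configurations with period near $NT$. The distance between functions on different intervals is their $H^2$ distance after rescaling to $[0,1]$, plus the difference of the lengths. The numerical test in [3] concerned $N=1$.

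A *lap* is an $H^2$ function on a finite interval with $u'=0$ at the ends and $u'\ne0$ inside. Reversing $x$ if necessary, let it rise from $\alpha$ to $\gamma$. The substitution $\rho(u)=u'^{3/2}$ of [12] gives

$$
J_0=\int_\alpha^\gamma\left[\tfrac49\rho_u^2-\beta\rho^{2/3}+W\rho^{-2/3}\right]du. \tag{5}
$$

Let $S(\alpha,\gamma)$, also written $S(I)$ with $I=[\alpha,\gamma]$, be the infimum of (5) over nonnegative $\rho\in H^1_0$.

**Lemma 1.** *The infimum is attained by a positive concave $\rho$. It defines the only lap from $\alpha$ to $\gamma$ that solves (2) at level $0$. For overlapping intervals,*

$$
S(I\cup I')+S(I\cap I')\le S(I)+S(I'). \tag{6}
$$

*Proof.* The functional is strictly convex, coercive and lower semicontinuous. Its last two terms decrease with $\rho$, so passing to the least concave majorant cannot increase it. The minimizer is therefore concave and positive, and satisfies

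$$
\rho_{uu}=-\tfrac34\left(\beta\rho^{-1/3}+W\rho^{-5/3}\right). \tag{7}
$$

Put $D=\gamma-\alpha$ and $\rho_*=\max\rho$. Concavity and the bound $\rho_{uu}\le-\frac34\beta\rho_*^{-1/3}$ give

$$
\rho_*^{4/3}\ge\tfrac{3}{32}\beta D^2,\qquad T=\int_\alpha^\gamma\rho^{-2/3}du\le3D\rho_*^{-2/3}\le C, \tag{8}
$$

where $T$ is the length of the lap. Equation (7) is (3) with $E=0$. Differentiation gives (2), so the lap is smooth up to its ends.

The right side of (7) increases with $\rho$. Hence a supersolution that dominates a solution at both ends dominates it throughout. In particular the solution is unique. To obtain (6), extend the two minimizers by zero and use their maximum and minimum as trial functions. ∎

Along an increasing lap define the *force* $P=2(u'''+\beta u')$. At level $0$,

$$
P=\tfrac49\rho_u^2+\beta\rho^{2/3}-W\rho^{-2/3},\qquad \frac{dP}{dx}=-W'(u). \tag{9}
$$

**Lemma 2.** *For every compact set of triples $(\alpha,\gamma,\beta)$ with $\alpha<\gamma$ and $\alpha,\gamma\ne\pm1$, there are $\delta,\eta,\kappa>0$ with the following properties.*

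*(i) For $|E|<\delta$ the lap continues analytically to a lap solving (2) at level $E$. Its action $S_E(\alpha,\gamma)$ satisfies*

$$
\partial_\gamma S_E=-P(\gamma),\qquad\partial_\alpha S_E=P(\alpha),\qquad\partial_ES_E=T,\qquad\partial_\alpha\partial_\gamma S_E>0 .
$$

*(ii) Let a function, monotone or not, have the same end values and zero end slopes. If its distance from this lap is $t\le\eta$, then $J_E\ge S_E+\kappa t^2$.*

*Proof.* Regard $J_E$ as an analytic function of the rescaled profile and of the length, with prescribed end values and zero end slopes. Its critical points are the solutions of (2) at level $E$, since variation of the length gives the average of (3).

Take $E=0$. At the ends $u''^2=W\neq0$, so the zeros of $u'$ are simple. Every smooth admissible variation is therefore tangent to a reparametrization $x\mapsto x+\epsilon\psi(x)$ with smooth $\psi$ and $\psi(0)=0$. With $g=1+\epsilon\psi'$, the reparametrized lap has action

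$$
\int_0^T\left[(u''g-u'g')^2g^{-5}-\beta u'^2g^{-1}+Wg\right]dx .
$$

After an integration by parts and use of (3), the coefficient of $\epsilon^2$ is

$$
\int_0^T\left[u'^2\psi''^2+(2u''^2-4u'u'''-\beta u'^2)\psi'^2\right]dx=\int_0^T\left[u'^2\psi''^2+(\beta u'^2+2W)\psi'^2\right]dx .
$$

Thus the Hessian is nonnegative. A null vector solves a linear differential equation, so it is smooth, and the last formula forces it to vanish. Being a compact perturbation of a coercive form, the Hessian is coercive.

The implicit function theorem and compactness now give the continuation and (ii). The local branches agree by Lemma 1, and the first derivatives follow from the first variation formula.

Finally, $\gamma$ is the next turning value of the solution with initial data $(\alpha,0,\sqrt{W(\alpha)},u'''(0))$. It is therefore a differentiable function of $u'''(0)=P(\alpha)/2$, and so $\partial_\gamma P(\alpha)\ne0$. Inequality (6) fixes the sign, which persists for small $E$. ∎

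Call a turning value *outer* if $1<|u|\le3/2$ and *inner* if $1/2\le|u|<1$. A *wall* is a lap joining outer values of opposite signs. A *ripple* joins an outer and an inner value of the same sign.

**Lemma 3.** *Let $E=0$.*

*(i) At an end of a wall or ripple where $|u|=3/2$ or $|u|=1/2$, one has $P<0$. The same holds at the ends of the lap from $-M$ to $M$ for every $M\ge3/2$.*

*(ii) There are $c_1,c_2>0$ such that $P\ge c_1D-c_2e$ at each end of a wall or ripple. Here $D$ is the height of the lap and $e=\big||u|-1\big|$ at that end.*

*Proof.* (i) In the variable $y=u'^2/\sqrt2$, equation (7) reads

$$
R[y]\equiv4yy_{uu}-y_u^2+2\sqrt2\,\beta y+(1-u^2)^2=0 .
$$

Supersolutions are characterized by $R\le0$. Let $R_*$ be this expression at $\beta=\sqrt2$, so that $R[y]=R_*[y]-(4-2\sqrt2\beta)y$.

On $[-M,M]$ take $\bar y=\lambda t+t^2/(8M)$, where $t=M^2-u^2$ and $\lambda=(M^2-1)/(2M)$. Expansion gives

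$$
\frac{R_*[\bar y]}{t}=\lambda\Big(4-4M+\frac2M\Big)+\Big(\frac5{2M^2}+\frac1{2M}-\frac54\Big)t-\frac{t^2}{2M^2}.
$$

For $M\ge3/2$ the first term is at most $-5/18$. The coefficient of $t$ is at most $7/36$, and it is negative for $M\ge2$. The last two terms together are thus at most $2(7/36)^2<5/18$.

On $[1/2,3/2]$ take $\bar y=\frac34t-\frac12t^2-\frac14t^4=\frac14t(1-t)(3+t+t^2)$, now with $t=u-\frac12$. Then

$$
R_*[\bar y]=-t^2(1-t)\left(2t^3+2t^2+7t+\tfrac32\right)\le0 .
$$

By comparison and the symmetry $u\to-u$, each lap in (i) satisfies $y\le\bar y$ for one of these functions, which vanishes at the end in question. Let $\tau$ be the distance in $u$ from that end. Both $y$ and $\bar y$ begin with the same term $y_1\tau$, where $y_1=|1-u^2|$ at the end. The next term of $y$ is a multiple of $\tau^{3/2}$ with the sign of $P$. Hence $P>0$ is impossible.

If $P=0$, the solution is even about the turning point, and $y=y_1\tau+y_2\tau^2+\dots$ is analytic. The coefficient of $\tau$ in $R$ is $4y_1y_2$ plus terms independent of $y_2$. Since $R[\bar y]\le-(4-2\sqrt2\beta)\bar y$, we obtain $\bar y_2<y_2$. This again contradicts $y\le\bar y$.

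(ii) Consider the point nearest the given end at which $|u|=1$. By concavity, either $\rho\ge\rho_*/2$ or $|\rho_u|\ge\rho_*/(2D)$ there. In both cases (8) and (9) give $P\ge c_1D$ at that point. Between it and the end, $|dP/dx|\le Ce$, and the length is bounded by (8). ∎

We also need a bound for laps on which $u$ does not change sign. If $u\ge0$, then $W\ge\frac12(u-1)^2$ and $\int u'^2=-\int(u-1)u''$. Therefore, for either sign,

$$
J_0\ge(\sqrt2-\beta)\int u'^2dx>0. \tag{10}
$$

## 3. Periodic and nonperiodic solutions

A *domain* $d_k$, $k\ge0$, consists of $2k+1$ turning points of one sign. They are alternately outer and inner, the first and last being outer. Successive domains have opposite signs and are joined by walls. A configuration is described by its sequence of domains, or *word*. The blocks of [3] are $s=d_0$ and $d=d_1$.

Let $w=d_{k_1}\cdots d_{k_q}$ be a finite word, read cyclically. Write its turning values as $(-1)^ix_i$, where $x_i=1+e_i$ at outer sites, $x_i=-1+e_i$ at inner sites, and $0<e_i\le\frac12$. The action is

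$$
\Phi_E(x)=\sum_ih_E(x_i,x_{i+1}),\qquad h_E(x,x')=S_E(-x',x)=h_E(x',x).
$$

By Lemma 2, $-\partial\Phi_E/\partial x_i$ is the sum of the two forces at site $i$. It vanishes exactly when $u'''$ is continuous there. Continuity of $u''$ follows from (3). A critical point of $\Phi_E$ therefore gives a periodic solution of (2), the word being traversed twice per period if $q$ is odd.

Let $j(i)$ be the number of steps from site $i$ to the nearer end of its domain. Fix $0<r<\frac12$ with $2c_2r<c_1$, and define the box

$$
B_w=\{x:\ r^{j(i)+1}\le e_i\le\tfrac12\}.
$$

At $E=0$ the total force on an upper face is negative, by Lemma 3(i). On a lower face one adjacent lap has height at least $r^{j(i)}$, so the total force is positive, by Lemma 3(ii). Hence all minima in $B_w$ are interior.

The same is true with any smaller $r$. At a critical point, Lemma 3(ii) gives $e_i>rD$ for both adjacent laps, so induction on $j(i)$ places that point in $B_w$. Thus at $E=0$ the minimum over $B_w$ is also the minimum over the whole range $0<e_i\le\frac12$.

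Now restrict the letters to $k\le K$. There are then finitely many kinds of faces, and the laps range over a compact set. Consequently there are $\delta_K,\epsilon>0$, independent of the word, with the following property. For $|E|<\delta_K$, within distance $\epsilon$ of any face, the force normal to that face points inward and has size at least $\epsilon$. For such $E$ put

$$
m_E(w)=\min_{B_w}\Phi_E .
$$

This function is continuous in $(\beta,E)$. It increases with $E$ at a rate at least a constant times the number of letters. It also satisfies

$$
m_E(w^N)=Nm_E(w),\qquad |m_E(ww')-m_E(w)-m_E(w')|\le C. \tag{11}
$$

For the second relation, note that $B_{ww'}=B_w\times B_{w'}$ and that concatenation changes only two walls.

For the first, the mixed derivative of $h_E$ is negative, so $\Phi_E(x\vee x')+\Phi_E(x\wedge x')\le\Phi_E(x)+\Phi_E(x')$. The compact set of minimizers for $w^N$ is therefore closed under componentwise maxima, and has a largest element. That element is invariant under a shift by one copy of $w$. This proves the relation, and shows that repeating a minimizer gives a minimizer.

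The minimizers are also isolated. (A similar argument is used for the Allen–Cahn energy in [14].) Suppose otherwise, and choose a nonisolated minimizer with the largest $\sum x_i$. Its Hessian is singular, nonnegative and irreducible, with nonpositive off-diagonal entries. By the Perron–Frobenius theorem, its kernel is spanned by a positive vector. By Lyapunov–Schmidt reduction, all nearby critical points lie on an analytic curve tangent to this vector. On that curve $\Phi_E$ takes its minimal value at points accumulating at the chosen one, so it is constant. Moving along the curve increases $\sum x_i$, a contradiction.

**Theorem 1.** *Let $p>1/2$, let $w$ have letters $k\le K$, and let $|E|<\delta_K$. The solution $u$ given by a minimizer in $B_w$ is stable. If $m_E(w)=0$, it is thermodynamically stable and $f[u]=-E$.*

*Every two-sided infinite word with letters $k\le K$ is realized by a stable solution at level $E$. At $E=0$ no bound on the letters is needed.*

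*Proof.* Replace $w$ by $w^2$ if $q$ is odd. Let $v$ be close to $u$, with period near $N$ periods of $u$. Then $v'$ changes sign near each turning point of $u$. Cut $v$ at one zero of $v'$ near each of them. The values at the cuts define a point $x'\in B_{w^N}$. Let $t_i$ be the distances of the pieces from the exact laps with the same end values. Lemma 2 and (11) give

$$
J_E[v]\ge\Phi_E(x')+\kappa\sum_it_i^2\ge Nm_E(w)=J_E[u], \tag{12}
$$

where $J_E[u]$ is taken over $N$ periods. Since minimizers are isolated, equality for nearby $v$ holds only for translates of $u$.

Taking $v$ of the same length, with $N$ arbitrary, proves stability. If $m_E(w)=0$, division of (12) by the length of $v$ gives $f[v]\ge-E=f[u]$.

For an infinite word, minimize for longer and longer truncations. Each $x_i$ eventually stays in a fixed compact interval, so a subsequence converges at every site. The limit satisfies the force balance. It defines a solution on the whole line, since the wall lengths are bounded below. Stability passes to the limit. ∎

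The same estimate bounds the depth of the wells. Let $F=\int\mathcal L\,dx$ be the total free energy on a ring containing any number $N$ of periods of $u$. Fix a small $\eta>0$ for which Lemma 2 holds. A configuration on this ring *carries the word* if it can be cut at critical points so that the values at the cuts lie in $B_{w^N}$, and each piece is within $\eta$ of the corresponding lap.

**Theorem 2.** *For each $K$ there is $\Delta>0$, independent of $w$, $N$ and $E$ in Theorem 1, with the following property. If an $H^2$-continuous path starts at $u$ and has $F<F[u]+\Delta$ throughout, then every configuration on it carries the word.*

*Proof.* The set of configurations carrying the word is closed, since a subsequence of the cuts converges. Let $v$ belong to it, with $F[v]<F[u]+\Delta$. The lengths are equal, so (12) gives $t_i\le\sqrt{\Delta/\kappa}$.

If $\Delta<\epsilon^2/2$, the point $x'$ is at least $\epsilon/2$ from every face. Otherwise, moving one coordinate inward by $\epsilon/2$ would lower $\Phi_E$ below its minimum.

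As $\Delta\to0$, the derivative $v'$ changes sign within $o(1)$ of each cut. The same holds for every sufficiently small perturbation of $v$. Cutting such a perturbation at its own critical points changes the pieces and their end values by $o(1)$. These estimates are uniform because the laps form a compact family.

For small $\Delta$, therefore, $v$ is an interior point of the set. The path parameters at which the word is carried form an open and closed set, and the claim follows. ∎

Since $F[v]-F[u]\le C\|v-u\|_{H^2}^2$ near $u$, the relaxation $\partial_tv=-\delta F/\delta v$ preserves the word forever for initial data in an $H^2$ ball around $u$. The radius of the ball does not depend on $w$ or $N$.

## 4. The metastable part of the phase diagram

It remains to solve $m_E(w)=0$. We begin at $E=0$ and write $m=m_0$.

**Lemma 4.** *Replacing one letter $d_k$ by $d_{k-1}$ strictly lowers $m(w)$.*

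*Proof.* Take a minimizer, and number the sites of that domain $0,\dots,2k$. The difference $x_i-x_{i+2}$ is positive for $i=-1$ and negative for $i=2k-1$. Hence for some $i$ with $-1\le i\le2k-2$ we have $x_i\ge x_{i+2}$ and $x_{i+1}\le x_{i+3}$. By (6),

$$
h_0(x_i,x_{i+1})+h_0(x_{i+2},x_{i+3})\ge h_0(x_i,x_{i+3})+h_0(x_{i+1},x_{i+2}).
$$

Deleting sites $i+1$ and $i+2$ thus lowers the action by at least $2h_0(x_{i+1},x_{i+2})$. This is twice the action of a ripple, and is positive by (10). The remaining sequence has the shortened word. ∎

We may now define the energy per wall in a dilute lattice of walls,

$$
\sigma(\beta)=\lim_{k\to\infty}m(d_k).
$$

Use the trial wall $(1+e)\sin(\sqrt{\beta/2}\,x)$ and trial ripples $1+e\cos x$, and let $e\to0$. This gives

$$
\sigma\le\pi\sqrt{2/\beta}\,\left(\tfrac3{16}-\tfrac18\beta^2\right). \tag{13}
$$

Lemma 4 and (11) show that every word of $q$ letters other than $s^q$ satisfies

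$$
q\,m(s)<m(w)<q\,\sigma . \tag{14}
$$

Each $m(w)$ is an infimum of affine functions of $\beta$. Hence $m(w)$ and $\sigma$ are concave and continuous. By (8) and the concavity of $\rho$, every wall has $\int u'^2dx=\int\rho^{2/3}du\ge c>0$. So $m(w)$ decreases with $\beta$ at a rate at least $cq$, and $\sigma$ at a rate at least $c$.

For a wall, $2<D\le3$, and (5) is at least

$$
\tfrac{16}{27}\rho_*^2+\tfrac8{15}\rho_*^{-2/3}-3\beta\rho_*^{2/3}.
$$

Thus $m(s)>0$ for small $\beta$. By (13) and (14), $m(s)$ and $\sigma$ have unique zeros $\beta_T$ and $\beta_\sigma$, and

$$
0<\beta_T<\beta_\sigma\le\sqrt{3/2}.
$$

Put $p_T=\beta_T^{-2}$ and $p_\sigma=\beta_\sigma^{-2}$, so that $2/3\le p_\sigma<p_T$.

**Theorem 3.**

*(a) The commensurate state minimizes $f$ among all periodic configurations if and only if $p\ge p_T$.*

*(b) For every periodic word $w$ containing a letter other than $s$, there is $p_w\in(p_\sigma,p_T)$ such that $w$ is realized by a thermodynamically stable configuration for all $p$ in an open interval around $p_w$. Its free energy $f$ has the sign of $p-p_w$. The closure of the set of points $p_w$ is exactly $[p_\sigma,p_T]$.*

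*(c) There is $p_+>p_T$ such that for each $p\in(p_\sigma,p_+)$ the following holds for all $f_0$ in a nonempty open interval. For some $c,C>0$ and all large $L$, there are at least $e^{cL}$ thermodynamically stable configurations, distinct up to translation, with period at most $L$ and $|f-f_0|\le C/L$.*

*(d) For the same $p$ and $f_0$, there are uncountably many nonperiodic stable solutions, distinct up to translation, with zero stress and $f=f_0$.*

Part (a) serves to identify $p_T$ with the known lock-in point [2,3,7].

*Proof.* (a) If $\beta>\beta_T$, then $m(s)<0$ and the corresponding configuration has $f<0$.

Let $\beta\le\beta_T$. A periodic $H^2$ function consists of countably many laps and a set on which $u'=0$ and $\mathcal L\ge0$. It suffices to show that every lap has $J_0\ge0$. Laps of one sign are covered by (10). For the others, apply (6) to the interval and its mirror image. This reduces the claim to $S(-M,M)\ge0$ for all $M>0$.

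For $1<M\le3/2$ this follows from $m(s)\ge0$. For $M\ge3/2$, $S(-M,M)$ is increasing, by Lemma 3(i). Suppose that a lap with $M\le1$ had negative action. Since $W(u/M)\le W(u)\le M^{-2}W(u)$, so would $u/M$. A slightly larger multiple would then contradict $m(s)\ge0$.

(b) By (14), $m(w)$ is positive at $\beta_T$ and negative at $\beta_\sigma$. It has a unique zero $\beta_w$ between them; put $p_w=\beta_w^{-2}$. Since $m_E(w)$ increases strictly with $E$, for $\beta$ near $\beta_w$ it has a zero $E(\beta)\in(-\delta_K,\delta_K)$ with the sign of $\beta-\beta_w$. Theorem 1 gives the configuration, with $f=-E(\beta)$. Density is proved below.

(c) We look for $K$ and $E_0\in(-\delta_K,\delta_K)$ such that

$$
m_{E_0}(s)<0<m_{E_0}(d_K). \tag{15}
$$

For $\beta_T<\beta<\beta_\sigma$, this holds with $E_0=0$ and $K$ large. At $\beta=\beta_T$ we have $m(s)=0<m(d_1)$, so it holds with $K=1$ and a small negative $E_0$. Condition (15) is open in $(\beta,E_0)$. This gives $p_+$ and the interval of values $f_0=-E_0$.

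Take any of the $2^n$ words $v$ of $n$ letters from $\{s,d_K\}$. By (11), $m_{E_0}(v)=O(n)$. Let $a=s$ if this action is positive, and $a=d_K$ otherwise. Again by (11),

$$
m_{E_0}(va^j)=m_{E_0}(v)+j\,m_{E_0}(a)+O(1),
$$

uniformly in $v$ and $j$. By (15), some $j=O(n)$ gives a *balanced* word $w=va^j$ with $|m_{E_0}(w)|\le C$.

The action $m_E(w)$ increases with $E$ at a rate at least $cn$. For large $n$ it therefore vanishes at some $E=E_0+O(1/n)$. Theorem 1 gives a thermodynamically stable configuration with $f=f_0+O(1/n)$ and period $O(n)$.

A cyclic word of length $O(n)$ has only $O(n)$ subwords of length $n$. We thus obtain at least $2^n/(Cn)$ distinct configurations. Taking $n$ proportional to $L$ proves (c).

For $\beta\in(\beta_T,\beta_\sigma)$, carry out this construction with $E_0=0$ and $v\ne s^n$. Since $m(w)$ decreases with $\beta$ at a rate at least $cn$, we get $\beta_w=\beta+O(1/n)$. This proves the density in (b).

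(d) For each integer $i$, choose a balanced word $w_i$ with an arbitrary prefix of $|i|+1$ letters, and concatenate these words. Theorem 1 gives a stable solution at level $E_0$.

This solution is a limit of minimizers. Its action over any block $w$ of consecutive domains is therefore $m_{E_0}(w)+O(1)$, because replacing the block by a minimizer for $w$ affects only the walls at its ends.

The interval $[-L,L]$ meets $O(\sqrt L)$ of the words $w_i$, each of length $O(\sqrt L)$. By (11), the action over this interval is $O(\sqrt L)$. Hence $f=-E_0$, and the stress vanishes by (4).

The prefixes can be chosen in uncountably many ways. Only countably many of the resulting words are periodic, and each word has only countably many shifts. ∎

## 5. Conclusions

The two ends of the interval in Theorem 3(b) have a direct meaning. A continuous lock-in of the class I type would occur at $p_\sigma$, where the wall energy vanishes. By Lemma 4, however, walls in class II attract: shortening a domain lowers the free energy. The densest pattern therefore reaches the commensurate free energy first, at $p_T>p_\sigma$. Every other word reaches it somewhere in between, and these crossings fill the interval densely.

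The patterns computed in [3] are thus a few members of an exponentially large family. The family contains arbitrarily long commensurate segments and extends past the lock-in point. Its free energies are dense in an interval, and its nonperiodic limits satisfy both the zero-stress condition of [4] and the spectral condition of [5]. Theorem 2 adds that a stored sequence of domains survives relaxation, with a barrier that does not shrink as the sample grows. This supports the intrinsic mechanism for memory effects proposed in [3].

We have not proved that each word has only one minimizer, or that these patterns exhaust all metastable states. Nor do we claim that $(p_\sigma,p_+)$ is the full range of metastability, since individual branches may continue beyond it.

## References

[1] W. L. McMillan, Phys. Rev. B **14**, 1496 (1976).

[2] A. Michelson, Phys. Rev. B **16**, 577 (1977).

[3] V. Dananić and A. Bjeliš, Phys. Rev. E **50**, 3900 (1994).

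[4] V. Dananić and A. Bjeliš, Phys. Rev. Lett. **80**, 10 (1998); arXiv:cond-mat/9712242.

[5] V. Dananić, A. Bjeliš and M. Latković, arXiv:cond-mat/0005325 (2000).

[6] A. Leizarowitz and V. J. Mizel, Arch. Rational Mech. Anal. **106**, 161 (1989).

[7] V. J. Mizel, L. A. Peletier and W. C. Troy, Arch. Rational Mech. Anal. **145**, 343 (1998).

[8] W. D. Kalies, J. Kwapisz, J. B. van den Berg and R. C. A. M. Vandervorst, Commun. Math. Phys. **214**, 573 (2000).

[9] D. Bonheure, Ann. Inst. H. Poincaré Anal. Non Linéaire **21**, 319 (2004).

[10] J. B. van den Berg and J.-P. Lessard, SIAM J. Appl. Dyn. Syst. **7**, 988 (2008).

[11] J. Czwórnóg and D. Wilczak, arXiv:2409.03036 (2024).

[12] J. B. van den Berg and R. C. Vandervorst, Trans. Amer. Math. Soc. **354**, 1393 (2002).

[13] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[14] N. Q. Le, arXiv:2609.11797 (2026).
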